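\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sS}{\mathcal S}
\newcommand{\sL}{\mathcal L}
\newcommand{\sC}{\mathcal C}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\pix}{\operatorname{pix}}
\newcommand{\dimh}{\operatorname{Dim}_H}
\newcommand{\denl}{\operatorname{Den}_{\log}}
\newcommand{\denp}{\operatorname{Den}_{pix}}

\title[Sojourn times by a pigeonhole argument]{Sojourn time dimensions of fractional Brownian motion by a pigeonhole argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Nourdin, Peccati and Seuret on the large scale dimensions of the sojourn sets $\{t\geq0:|B_t|\leq t^\gamma\}$ and the level sets $\{t\geq 0:B_t=x\}$ of a fractional Brownian motion $B$. All lower bounds come from one pigeonhole inequality. No local time, second moment method or zero-one law is used, and the results are obtained for all $\gamma$ and all $x$ at once.

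\noindent{\it Keywords:} Fractional Brownian motion; sojourn time; level set; macroscopic Hausdorff dimension; stationary increments.
\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of a random path can be read from the set of times it spends in a given region. For a fractional Brownian motion (FBM) $B=(B_t)_{t\geq0}$ of index $H\in(0,1)$, the typical size of $B_t$ is $t^H$. The {\it sojourn sets} and the {\it level sets}
\[
E_\gamma:=\{t\geq0:|B_t|\leq t^\gamma\},\qquad \sL_x:=\{t\geq0:B_t=x\},
\]
where $0\leq\gamma<H$ and $x\in\R$, therefore become sparse at infinity. This sparseness can be measured by growth exponents, the {\it logarithmic} and {\it pixel densities}, or by the {\it macroscopic Hausdorff dimension} of Barlow and Taylor \cite{BT89,BT92}, which also detects clustering.

Seuret and Yang \cite{SY} treated standard Brownian motion. For arbitrary $H$, Nourdin, Peccati and Seuret \cite{NPS} showed that both densities of $E_\gamma$ equal $\gamma+1-H$, and that $E_\gamma$ and $\sL_x$ have macroscopic Hausdorff dimension $1-H$. Their lower bound on the densities is a second moment computation. Their lower bound on the dimension, which is the hard part, goes through the local time of $B$. It uses Xiao's uniform modulus of continuity \cite{Xiao}, a logarithmically corrected covering sum, a variant of Jeulin's lemma, and a zero-one law derived from time inversion and the Volterra representation. Daw \cite{Daw} added the spatial H\"older continuity of the local time to handle all levels simultaneously, and Daw and Kerchev \cite{DK} adapted the scheme to the Rosenblatt process.

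The aim of this note is to prove the three theorems of \cite{NPS}, with the uniformity of \cite{Daw}, without these tools. The idea is as follows. Up to time $T$, the path visits about $T^H$ horizontal strips of height one. In each strip, only the last $m$ units of time spent there can be followed by fewer than $m$ further units. Thus, from most starting times, the path goes on to spend a time at least of order $T^{1-H}$ in its current strip. Since the increments are stationary, the same holds with high probability from time $0$. The argument still works if one counts only those times at which the increments have some prescribed likely property (Lemma \ref{pigeon}), and a suitable choice of this property yields the dimension. The probabilities obtained are close to one, which is why no zero-one law is needed.

The ingredients have well-known ancestors. Counting last visits is the idea behind the Kesten--Spitzer--Whitman theorem on the range of a random walk \cite{Spitzer}; a related comparison between persistence probabilities and the expected maximum appears in \cite{AGP}. Regarding the origin as a typical point is the basis of the Palm approach to self-similar random measures of U.~Z\"ahle \cite{Zahle}, which M\"onch \cite{Monch} used to find the lower tail of local times. Discarding points of large potential is Frostman's classical device; see \cite{DS} for the macroscopic setting. Finally, our upper bounds use the covering and the hitting estimate of \cite{NPS}. We reprove the latter with Markov's inequality in place of Gaussian concentration, and observe that a single count gives all the upper bounds.

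\section{Assumptions and main results}

\subsection{Densities and dimensions}

We keep the definitions of \cite{NPS}. Write $\Leb$ for Lebesgue measure and $|\cdot|$ for the cardinality of a set. For $E\subset\R^+$, put $\pix(E)=\{k\in\N:\operatorname{dist}(k,E)\leq1\}$.

\begin{definition}\label{defden}
The {\it logarithmic density} and the {\it pixel density} of a Borel set $E\subset\R^+$ are
\begin{align*}
\denl E&=\limsup_{n\to\infty}\frac1n\log_2\Leb(E\cap[1,2^n]),\\
\denp E&=\limsup_{n\to\infty}\frac1n\log_2|\pix(E\cap[1,2^n])|.
\end{align*}
\end{definition}

If $[k,k+1)$ meets $E$, then $k\in\pix(E)$. Hence
\begin{equation}\label{lebpix}
\Leb(E)\leq|\pix(E)|.
\end{equation}

Let $\sS_0=[0,1)$ and $\sS_n=[2^{n-1},2^n)$ for $n\geq1$. For $\rho\geq0$, set
\[
\nu^n_\rho(E)=\min\sum_{i}\left(\frac{\Leb(I_i)}{2^n}\right)^\rho,
\]
the minimum being over the non-empty finite families of intervals $I_i\subset\sS_n$, with integer endpoints and length at least $1$, that cover $E\cap\sS_n$.

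\begin{definition}
The {\it macroscopic Hausdorff dimension} of $E\subset\R^+$ is
\[
\dimh E=\inf\Big\{\rho\geq0:\sum_{n\geq0}\nu_\rho^n(E)<\infty\Big\}.
\]
\end{definition}

This dimension is monotone in $E$ and does not change when $E$ is modified on a bounded set. As $\nu^n_\rho(E)$ is non-increasing in $\rho$, divergence of the series at $\rho$ implies $\dimh E\geq\rho$.

\subsection{Fractional Brownian motion}

The FBM of index $H\in(0,1)$ is the continuous centered Gaussian process with $B_0=0$ and $\EE[(B_t-B_s)^2]=|t-s|^{2H}$. We view it as a random element of the space $\sC$ of continuous functions $f:\R^+\to\R$ with $f(0)=0$, endowed with locally uniform convergence. Define the shifts
\[
(\theta_tf)(s)=f(t+s)-f(t),\qquad\text{so that}\quad\theta_s\theta_t=\theta_{s+t}.
\]
Only the following properties of $B$ will be used.
\begin{enumerate}
\item[(P1)] For all $t\geq0$ and $c>0$, both $\theta_tB$ and $(c^{-H}B_{cs})_{s\geq0}$ have the law of $B$.
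\item[(P2)] $\PP(|B_t|\leq r)\leq C\,r\,t^{-H}$ for all $r,t>0$.
\item[(P3)] $M:=\max_{[0,1]}|B|$ has finite moments of all orders.
\end{enumerate}
Property (P2) holds because $B_1$ has a bounded density. Property (P3) is part of Kolmogorov's criterion \cite[Theorem I.2.1]{RY}: if a continuous process on $[0,1]$ starts at $0$ and satisfies $\EE|X_t-X_s|^p\leq c|t-s|^{\beta}$ with $p,\beta>1$, then $\max|X|\in L^p$. Here one takes any $p>1/H$ and $\beta=pH$.

The letter $C$ denotes finite constants that may depend on the exponents $H,\gamma,\rho,\eta$, but on no other parameter.

\subsection{The results}

The following statements are Theorems 1--3 of \cite{NPS}, except that the exceptional null set does not depend on $\gamma$ or $x$, and that the densities are true limits. In this form, Theorem \ref{th3} is due to Daw \cite{Daw}.

\begin{theorem}\label{th1}
Almost surely, for every $\gamma\in[0,H)$,
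\[
\denp E_\gamma=\denl E_\gamma=\gamma+1-H,
\]
and both upper limits in Definition \ref{defden} are limits.
\end{theorem}

\begin{theorem}\label{th2}
Almost surely, for every $\gamma\in[0,H)$,
\[
\dimh E_\gamma=1-H.
\]
\end{theorem}

\begin{theorem}\label{th3}
Almost surely, for every $x\in\R$,
\[
\dimh\sL_x=1-H.
\]
\end{theorem}

The set $E_\gamma\cap[1,\infty)$ increases with $\gamma$, and the announced values are continuous in $\gamma$. So Theorems \ref{th1} and \ref{th2} hold for all $\gamma\in[0,H)$ once they hold for the rational ones, and it suffices to prove them for a fixed $\gamma$.

\section{Proof of Theorem \ref{th1}: the two densities}

\subsection{Upper bounds}

Fix $\gamma\in[0,H)$ and set
\[
\ell_n=2^{\lceil n\gamma/H\rceil},\qquad q_n=2^n/\ell_n.
\]
The $q_n$ are integers, and $q_n\geq 2^{n(1-\gamma/H)-1}$. Cut $[0,2^n]$ into the blocks $[k\ell_n,(k+1)\ell_n]$, $0\leq k<q_n$, and let $N_n$ be the number of blocks that meet $E_\gamma$.

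\begin{lemma}\label{count}
If $\rho>1-H$, then $\sum_nN_nq_n^{-\rho}<\infty$ almost surely.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $1-H+\eta<\rho$. On $[0,2^n]$ we have $t^\gamma\leq\ell_n^H$. By (P1), the probability that the block of index $k\geq1$ meets $E_\gamma$ is therefore at most
\[
\PP\Big(\min_{[k,k+1]}|B|\leq1\Big)\leq\PP(|B_k|\leq2k^\eta)+\PP(M>k^\eta)\leq Ck^{\eta-H}.
\]
The last step uses (P2), and Markov's inequality for $M^{H/\eta}$. Summing over $k$ gives $\EE N_n\leq Cq_n^{1-H+\eta}$, so the series has finite expectation.
\end{proof}

At most $\ell_n+3\leq4\ell_n$ integers lie within distance $1$ of a block. Hence, for $\rho>1-H$, almost surely
\[
|\pix(E_\gamma\cap[1,2^n])|\leq4\ell_nN_n=O(\ell_nq_n^\rho),
\]
and $\denp E_\gamma\leq\frac\gamma H+\rho\,(1-\frac\gamma H)$. Letting $\rho\downarrow1-H$ and using \eqref{lebpix}, we get
\[
\denl E_\gamma\leq\denp E_\gamma\leq\gamma+1-H.
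\]

\subsection{Lower bounds}

Here is the pigeonhole inequality on which all our lower bounds rest.

\begin{lemma}\label{pigeon}
Let $G\subset\sC$ be a Borel set, $T>0$ and $0<r\leq T^H$. For $f\in\sC$, put
\[
A(f)=\{t\in[0,T]:|f(t)|\leq r,\ \theta_tf\in G\}.
\]
Then, for every $\delta>0$,
\[
\PP\big(\Leb(A(B))\leq\delta\,r\,T^{1-H}\big)\leq\PP(B\notin G)+(2\,\EE M+1)\,\delta.
\]
\end{lemma}

\begin{proof}
Let $m=\delta rT^{1-H}$, and consider the random set
\[
D=\{t\in[0,T]:\theta_tB\in G,\ \Leb(A(\theta_tB))\leq m\}.
\]
For an interval $J$ of length $r$, let $D_J=\{t\in D:B_t\in J\}$. If $t\leq u$ both lie in $D_J$, then $|B_u-B_t|\leq r$ and $\theta_{u-t}\theta_tB=\theta_uB\in G$, that is, $u-t\in A(\theta_tB)$. Thus
\[
\Leb(D_J\cap[t,T])\leq\Leb(A(\theta_tB))\leq m\qquad\text{for every }t\in D_J.
\]
Letting $t$ approach $\inf D_J$ within $D_J$ (if this set is not empty) gives $\Leb(D_J)\leq m$.

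The range $B([0,T])$ is covered by at most $\frac2r\max_{[0,T]}|B|+1$ intervals of length $r$. By Fubini's theorem and (P1),
\begin{align*}
T\,\PP\big(B\in G,\ \Leb(A(B))\leq m\big)&=\EE\Leb(D)\\
&\leq m\Big(\frac{2T^H\EE M}{r}+1\Big)\leq(2\,\EE M+1)\,\delta T.
\end{align*}
It remains to divide by $T$ and add $\PP(B\notin G)$.
\end{proof}

Fix $\eta\in(0,1)$, and take $T=2^n$, $\tau=T^{1-\eta}$ and $r=\tau^\gamma$. Each of the inequalities
\begin{align*}
\Leb\{t\in[0,T]:|B_t|\leq r\}&>n^{-2}\,r\,T^{1-H},\\
\Leb\{t\in[0,\tau]:|B_t|\leq r\}&\leq n^{2}\,r\,\tau^{1-H}
\end{align*}
fails with probability at most $Cn^{-2}$. For the first, this is Lemma \ref{pigeon} with $G=\sC$. For the second, it is Markov's inequality, since the left side has expectation at most $Cr\tau^{1-H}$ by (P2). By the Borel--Cantelli lemma, almost surely both hold for all large $n$.

Every $t\in[\tau,T]$ with $|B_t|\leq r$ belongs to $E_\gamma$. Subtracting, we obtain for all large $n$
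\[
\Leb(E_\gamma\cap[1,2^n])\geq\tfrac12\,n^{-2}\,r\,T^{1-H}=\tfrac12\,n^{-2}\,2^{n((1-\eta)\gamma+1-H)}.
\]
Let $\eta\downarrow0$ along a sequence. In view of \eqref{lebpix}, both sequences in Definition \ref{defden} have lower limit at least $\gamma+1-H$. This proves Theorem \ref{th1}.\qed

\section{Proof of Theorem \ref{th2}: the dimension of $E_\gamma$}

\subsection{Upper bound for $\dimh E_\gamma$}\label{upperE}

For large $n$, the length $\ell_n$ divides $2^{n-1}$, so $\sS_n$ is a union of intervals $[k\ell_n,(k+1)\ell_n)$. At most $N_n$ of them meet $E_\gamma$, and $N_n\geq1$ because $0\in E_\gamma$. Hence
\[
\nu^n_\rho(E_\gamma)\leq N_nq_n^{-\rho},
\]
and Lemma \ref{count} gives $\dimh E_\gamma\leq1-H$ almost surely.

\subsection{Lower bound for $\dimh E_\gamma$}

Since $E_\gamma$ contains $\sL_0$, we only need $\dimh\sL_0\geq1-H$. This is proved in Section \ref{lowerL}, independently of the present section.

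\section{Proof of Theorem \ref{th3}: the dimension of $\sL_x$}

\subsection{Upper bound for $\dimh\sL_x$}

For every $x$, the set $\sL_x\setminus E_{H/2}$ is bounded. By Section \ref{upperE}, almost surely $\dimh\sL_x\leq\dimh E_{H/2}\leq1-H$ for all $x$.

\subsection{Lower bound for $\dimh\sL_x$}\label{lowerL}

We need the classical fact that $B$ reaches every level. For completeness, we derive it from (P1)--(P3).

\begin{lemma}\label{onto}
Almost surely, $\sup_{t\geq0}B_t=+\infty$ and $\inf_{t\geq0}B_t=-\infty$.
\end{lemma}

\begin{proof}
The variable $S=\sup_{t\geq 0} B_t$ has the same law as $2^HS$, so $S\in\{0,\infty\}$ almost surely. As $\PP(B_1=0)=0$, it follows that $B_1<0$ almost surely on $\{S<\infty\}$. Whether a path is bounded above is unaffected by shifting or rescaling. Thus, by (P1), the number $\mu=\EE[B_1;S<\infty]$ satisfies
\[
2^H\mu=\EE[B_2;S<\infty]=\mu+\EE[B_2-B_1;S<\infty]=2\mu.
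\]
Hence $\mu=0$, which forces $\PP(S<\infty)=0$. The same argument applies to $-B$.
\end{proof}

Fix $a>0$ and $\rho\in(0,1-H)$. For integers $K,T\geq1$, let $G_{K,T}$ be the Borel set of paths $f\in\sC$ such that
\begin{gather}
f([0,K])\supset[-a-1,a+1],\label{good1}\\
\int_0^T\mathbf 1_{\{|f(s)|\leq2\}}\,s^{-\rho}\,ds\leq K\,T^{1-H-\rho},\label{good2}
\end{gather}
and let
\[
A_{K,T}=\{t\in[0,T]:|B_t|\leq1,\ \theta_tB\in G_{K,T}\}.
\]
Condition \eqref{good1} keeps $A_{K,T}$ close to every $\sL_x$ with $|x|\leq a$, while \eqref{good2} prevents it from clustering.

This set is large with high probability. Indeed, by Lemma \ref{onto} and continuity, the probability $p_K$ that $B$ violates \eqref{good1} tends to $0$ as $K\to\infty$. For $f=B$, property (P2) bounds the expectation of the integral in \eqref{good2} by $C\int_0^Ts^{-H-\rho}ds\leq CT^{1-H-\rho}$. By Markov's inequality, $\PP(B\notin G_{K,T})\leq p_K+C/K$. Lemma \ref{pigeon}, with $r=1$ and $\delta=1/K$, now gives
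\begin{equation}\label{large}
\PP\big(\Leb(A_{K,T})\leq T^{1-H}/K\big)\leq p_K+C/K\qquad\text{for all }K,T\geq1.
\end{equation}

The next lemma, which is deterministic, says that one small level set would make $A_{K,T}$ small.

\begin{lemma}\label{small}
Suppose that $\sum_j\nu^j_\rho(\sL_x)<\infty$ for some $x\in[-a,a]$. Then, for every $K$,
\[
\lim_{n\to\infty}2^{-n(1-H)}\Leb(A_{K,2^n})=0.
\]
\end{lemma}

\begin{proof}
Let $T=2^n>K$ and $A=A_{K,T}$. Consider an interval $I$ of length $\ell$ and a point $t\in A\cap I$. Every later point $t+s$ of $A\cap I$ satisfies $s\leq\min(\ell,T)$ and $|B_{t+s}-B_t|\leq2$. So \eqref{good2}, applied to $\theta_tB$, gives $\Leb(A\cap I\cap[t,T])\leq\ell^\rho KT^{1-H-\rho}$. Letting $t$ approach $\inf(A\cap I)$, we find
\begin{equation}\label{frostman}
\Leb(A\cap I)\leq K\,T^{1-H}\,(\ell/T)^\rho.
\end{equation}

Optimal coverings of $\sL_x\cap\sS_j$, for $0\leq j\leq n+1$, together form a covering $(I_i)$ of $\sL_x\cap[0,2T)$ such that
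\[
\sum_i\Leb(I_i)^\rho=\sum_{j=0}^{n+1}2^{j\rho}\,\nu^j_\rho(\sL_x).
\]
If $t\in A$, then $|x-B_t|\leq a+1$. By \eqref{good1} applied to $\theta_tB$, the interval $[t,t+K]\subset[0,2T)$ contains a point of $\sL_x$. Consequently the intervals $I_i$, each extended by $K$ to the left, cover $A$. As $\Leb(I_i)\geq1$, the extension multiplies lengths by at most $K+1$. Summing \eqref{frostman} over the extended intervals yields
\[
\frac{\Leb(A)}{T^{1-H}}\leq K(K+1)^\rho\sum_{j=0}^{n+1}2^{-(n-j)\rho}\,\nu^j_\rho(\sL_x).
\]
The last sum is a convolution of two summable sequences, so it tends to $0$ as $n\to\infty$.
\end{proof}

To conclude, let $F_K$ be the event that $\Leb(A_{K,2^n})\leq2^{n(1-H)}/K$ for all large $n$. By Fatou's lemma and \eqref{large}, $\PP(F_K)\leq p_K+C/K$, so $\bigcap_KF_K$ has probability zero. Outside this event, Lemma \ref{small} shows that $\sum_j\nu^j_\rho(\sL_x)=\infty$, and hence $\dimh\sL_x\geq\rho$, for every $x\in[-a,a]$. Letting $a\uparrow\infty$ and $\rho\uparrow1-H$ along sequences completes the proof of Theorem \ref{th3}, and with it that of Theorem \ref{th2}.\qed

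\begin{remark}
Gaussianity served only to check (P1)--(P3). Theorems \ref{th1}--\ref{th3} therefore hold for every continuous $H$-self-similar process $X$ with stationary increments, $0<H<1$, such that $X_1$ has moments of all orders and a density bounded near $0$. This includes the Rosenblatt process studied in \cite{DK}: there $X_1$ lies in the second Wiener chaos, so it has all moments, and its density is continuous \cite{VT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGP} F.~Aurzada, N.~Guillotin-Plantard and F.~P\`ene, Persistence probabilities for stationary increment processes, {\it Stochastic Process. Appl.} 128 (2018); arXiv:1606.00236.

\bibitem{BT89} M.~T. Barlow and S.~J. Taylor, Fractional dimension of sets in discrete spaces, {\it J. Phys. A} 22 (1989), 2621--2628.

\bibitem{BT92} M.~T. Barlow and S.~J. Taylor, Defining fractal subsets of $\mathbb Z^d$, {\it Proc. London Math. Soc.} (3) 64 (1992), 125--152.

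\bibitem{Daw} L.~Daw, A uniform result for the dimension of fractional Brownian motion level sets, {\it Statist. Probab. Lett.} 169 (2021), 108984.

\bibitem{DK} L.~Daw and G.~Kerchev, Fractal dimensions of the Rosenblatt process, arXiv:2103.04714.

\bibitem{DS} L.~Daw and S.~Seuret, Potential method and projection theorems for macroscopic Hausdorff dimension, arXiv:2203.06954.

\bibitem{Monch} C.~M\"onch, Universality for persistence exponents of local times of self-similar processes with stationary increments, {\it J. Theoret. Probab.} 35 (2022), 1842--1862.

\bibitem{NPS} I.~Nourdin, G.~Peccati and S.~Seuret, Sojourn time dimensions of fractional Brownian motion, arXiv:1809.00518.

\bibitem{RY} D.~Revuz and M.~Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{SY} S.~Seuret and X.~Yang, On sojourn of Brownian motion inside moving boundaries, {\it Stochastic Process. Appl.} 129 (2019); arXiv:1706.04519.

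\bibitem{Spitzer} F.~Spitzer, {\it Principles of Random Walk}, 2nd ed., Springer, 1976.

\bibitem{VT} M.~S. Veillette and M.~S. Taqqu, Properties and numerical evaluation of the Rosenblatt distribution, {\it Bernoulli} 19 (2013), 982--1005.

\bibitem{Xiao} Y.~Xiao, H\"older conditions for the local times and the Hausdorff measure of the level sets of Gaussian random fields, {\it Probab. Theory Related Fields} 109 (1997), 129--157.

\bibitem{Zahle} U.~Z\"ahle, Self-similar random measures I. Notion, carrying Hausdorff dimension, and hyperbolic distribution, {\it Probab. Theory Related Fields} 80 (1988), 79--100.

\end{thebibliography}

\end{document}
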